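# The minimax rate and the exact consistency threshold for transfer-assisted clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Nandy asked when a two-component Gaussian mixture can be clustered consistently with the help of an unlabeled, partly aligned source sample. Their sufficient and necessary conditions differ by unbounded factors, one of them logarithmic. We determine the minimax risk up to universal constants in the exponent, for all sample sizes, dimensions, signal strengths and alignments. This gives a necessary and sufficient condition for consistency with no excluded regime. The usefulness of the source changes exactly at its spectral threshold, and near that threshold there is a further route to consistency. For strong sources we also find the sharp constant in the exponent.

## 1. Problem and results

We observe a target $X\in\mathbb R^{n\times d}$ and a source $Y\in\mathbb R^{N\times d}$:
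$$X=z\theta^\top+Z_X,\qquad Y=w\eta^\top+Z_Y .$$
The noise entries are independent $N(0,1)$. The parameter class is
$$z\in\{\pm1\}^n,\quad w\in\{\pm1\}^N,\quad |\theta|=a,\quad|\eta|=b,\quad|\theta\cdot\eta|\ge\mu ab .$$
This is the model of [1] after scaling by the noise levels, with $(n,N,a,b)=(n_T,n_S,\Delta_T,\Delta_S)$. The loss and the minimax risk are
$$\mathcal L=\frac1n\min_{\pm}\#\{i:\hat z_i\ne\pm z_i\},\qquad \mathfrak R=\inf_{\hat z}\sup\mathbb E\mathcal L .$$

### Previous results

Without a source, consistency ($\mathfrak R\to0$) holds exactly when $a\gg a_0:=\max\{1,(d/n)^{1/4}\}$. The error exponent is then governed by $a^4/(a^2+d/n)$ (Ndaoud [2]).

With a source, the best results I know are those of Chakraborty and Nandy [1, Theorems 1 and 4]. Consistency holds if $a\gg a_0$, or if
$$b\gg(d\log^2N/N)^{1/4},\qquad \mu a\gg1,\qquad \mu ab\gg\sqrt{d/N}.$$
Conversely, for an unspecified constant $c>0$, consistency requires $a\ge ca_0$ or
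$$b\ge c(d/N)^{1/4},\qquad \mu a\ge c,\qquad \mu ab\ge c\sqrt{d/N}.$$
They give no rate for $\mathfrak R$ and leave the logarithmic gap open. For fixed signal strengths and $n\asymp N\asymp d$, Nguyen and Couillet [3] derived the limiting Bayes risk by a non-rigorous cavity argument.

### New results

Put
$$p=N\wedge d,\quad t=\frac{na^2}{d},\quad s=\frac{Nb^2}{d},\quad \rho=b^2\sqrt{\frac Nd},\quad h=\frac{\mu^2a^2n}{\sqrt{pd}} .$$
The value $\rho=1$ is the spectral (BBP) threshold of the source [4, 5]. Define $\Gamma=\Gamma_1+\Gamma_2+\Gamma_3$, where
$$\Gamma_1=a^2(t\wedge1),\qquad \Gamma_2=\mu^2a^2(s\wedge1)\Big(1-\frac1\rho\Big)_+,\qquad \Gamma_3=\frac{\mu^4\,\Gamma_1}{|\rho-1|+\sqrt h},$$
with $\Gamma_3=0$ if $\mu=0$. Throughout, $c,C$ and the constants implicit in $\lesssim,\asymp$ are positive and universal.

**Theorem 1 (minimax rate).** For all $n,d\ge2$, $N\ge1$, $a,b>0$ and $\mu\in[0,1]$,
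$$c\,e^{-C\Gamma}\le\mathfrak R\le C\,e^{-c\Gamma}.$$
A polynomial-time spectral estimator attains the upper bound. If $2+\log_2p\le e^n$, it needs no knowledge of $a,b,\mu$ and has no tuning constant.

**Corollary 2 (exact threshold).** Along any sequence of parameters, $\mathfrak R\to0$ if and only if $K_A+K_B+K_C\to\infty$, where
$$K_A=\frac{a^2}{a_0^2},\qquad K_B=\Gamma_2,\qquad K_C=\frac{\mu^2a^2}{a_0^2\sqrt{|\rho-1|+(n/p)^{1/3}}}.$$

There are three regimes.

* If $\rho\ge1+\varepsilon$ for a fixed $\varepsilon>0$, transfer is governed by the conditions $\mu a\to\infty$ and $\mu ab\gg\sqrt{d/N}$. The source condition of [1] thus weakens to $b^4\ge(1+\varepsilon)^2d/N$. The source itself need not be consistently clusterable.
* If $\rho\le1-\varepsilon$, the source does not move the threshold, even when $\mu=1$.
* If $\rho\to1$, then $K_C$ can diverge while $K_A$ and $K_B$ stay bounded. This can happen at or slightly below the spectral threshold.

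For example, take $N=d$, $\mu=1$, $n=o(d)$ and $b$ fixed. Consistency holds exactly when
$$a\gg(d/n)^{1/4}\ \ (b<1),\qquad a\gg(d/n)^{1/6}\ \ (b=1),\qquad a\gg1\ \ (b>1).$$
In all three cases the sufficient condition of [1] is $a\gg(d/n)^{1/4}$.

The next theorem covers the whole transfer regime of the upper bound in [1]. Let
$$r=\frac{\mu^2s}{1+s},\qquad q(r,t)=\frac{r+(1-r)t}{1+(1-r)t},\qquad\Gamma^*=a^2q(r,t).$$

**Theorem 3 (sharp exponent).** If $n,d,\rho,\Gamma^*\to\infty$, then $\mathfrak R=\exp\{-(1+o(1))\Gamma^*/2\}$.

In this regime all labels can be recovered with probability tending to one if $\Gamma^*\ge(2+\varepsilon)\log n$. The minimax expected number of errors diverges if $\Gamma^*\le(2-\varepsilon)\log n$. The expression $\Gamma^*$ agrees with the formula of [3] for fully labeled training data.

Section 6 also treats a growing number of sources. I do not determine the sharp constant in the exponent for bounded $\rho$.

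## 2. Preliminaries

Let $\alpha=\mu^2a^2\sqrt{p/d}$, so that $ph=n\alpha$. The definitions give:

* If $t\ge1$, then $h\ge\mu^2$ and $a^2=\Gamma_1\le\Gamma\le3a^2$.
* If $t\le1$, then $\alpha h\le\Gamma_1$ and $\Gamma_3=\alpha h/(|\rho-1|+\sqrt h)$.
* If $\rho\asymp1$, then $s\wedge1\asymp\sqrt{p/d}$ and $\Gamma_2\asymp\alpha(\rho-1)_+$.

We write $W$ for a fresh standard Gaussian vector and $\Phi$ for the normal distribution function. For a bounded random vector $\vartheta$ and data $\mathcal D$, define the nondecreasing function
$$M_{\vartheta|\mathcal D}(T)=\mathbb E\big|\mathbb E[\vartheta\mid\mathcal D,\sqrt T\vartheta+W]\big|^2 .$$
Let $\mathrm K(U|\mathcal D)$ be the expected Kullback–Leibler divergence of the law of $U$ given $\mathcal D$ from $N(0,I)$. We use four standard facts.

**(F1)** The I-MMSE identity [6] gives $\mathrm K(\sqrt T\vartheta+W|\mathcal D)=\frac12\int_0^TM_{\vartheta|\mathcal D}$.

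**(F2)** Talagrand's inequality [7] states that $\mathcal W_2^2(\nu,N(0,I))\le2\,\mathrm{KL}(\nu\|N(0,I))$.

**(F3)** Let $B=\lambda ee'^\top+Z$ be $m\times k$, with unit vectors $e,e'$ and standard Gaussian $Z$. For $u\ge m$, with probability at least $1-Ce^{-u}$,
$$|Ze'|\le C\sqrt u,\qquad\|BB^\top-kI-\lambda^2ee^\top\|\le\delta:=C(\lambda\sqrt u+\sqrt{ku}+u).$$
This follows by expanding $BB^\top$ and using [8, Theorem 4.6.1]. By Davis–Kahan, the top unit eigenvector is then within $C\delta/\lambda^2$ of $\pm e$.

**(F4)** Let $V=x+W\in\mathbb R^k$ and $|e|=1$. With probability at least $1-Ce^{-u}$,
$$\Big|\frac{e\cdot V}{|V|}-\frac{e\cdot x}{\sqrt{|x|^2+k}}\Big|\le C\sqrt{u/k}.$$
Indeed, the left side is at most $\big(|e\cdot W|+\big||V|-\sqrt{|x|^2+k}\big|\big)/\sqrt k$, and Gaussian concentration applies.

## 3. The lower bound

### 3.1 Two inequalities for an unknown sign

Let $\sigma$ be a uniform sign independent of $(\vartheta,\mathcal D)$. We observe $\mathcal D$ and $V=\sigma\vartheta+W$. Write $M=M_{\vartheta|\mathcal D}$.

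**Lemma 4.** For $T>1$, every guess of $\sigma$ errs with probability at least $\Phi\big(-\sqrt{TM(T)/(T-1)}\big)$.

*Proof.* By (F1) and (F2), the mean squared $\mathcal W_2$ distance from the conditional law of $\vartheta+W/\sqrt T$ to $N(0,I/T)$ is at most $M(T)$. The same holds for $-\vartheta+W/\sqrt T$. Given $\mathcal D$, the two laws therefore have a coupling $(U_+,U_-)$ with $\mathbb E|U_+-U_-|^2\le4M(T)$.

Realize $V$ as $U_\sigma+\sqrt{1-1/T}\,W$ and reveal the pair $(U_+,U_-)$. The conditional Bayes error is $\Phi\big(-|U_+-U_-|/(2\sqrt{1-1/T})\big)$. Since $\Phi(-x)$ is convex and decreasing for $x\ge0$, Jensen's inequality finishes the proof. ∎

**Lemma 5.** Let $\hat\sigma=\mathbb E[\sigma|\mathcal D,V]$ and $m=\mathbb E\hat\sigma^2$. Then $m+m^2/3\le2M(2)-M(0)$.

*Proof.* For $\xi\in[-1,1]$ let $p_\xi$ be the density of $(\mathcal D,\xi\vartheta+W)$. We bound the Fisher information $J(\xi)$ of this family. Split $W=W_1+W_2$ into independent $N(0,I/2)$ vectors, and put
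$$\bar\vartheta=\mathbb E[\vartheta|\mathcal D],\qquad\Delta=\mathbb E[\vartheta|\mathcal D,\xi\vartheta+W_1]-\bar\vartheta .$$
For a smooth test function $F=F(\mathcal D,\xi\vartheta+W)$, conditioning and Gaussian integration by parts give
$$\partial_\xi\mathbb EF=\mathbb E[\vartheta\cdot\nabla F]=\mathbb E[(\bar\vartheta+\Delta)\cdot\nabla F]=\mathbb E[F\,\Xi],$$
where $\Xi=\bar\vartheta\cdot W_1+(\bar\vartheta+2\Delta)\cdot W_2$. So the score is a conditional expectation of $\Xi$. Since $\mathbb E[\Delta|\mathcal D]=0$,
$$J(\xi)\le\mathbb E\Xi^2=M(0)+2\mathbb E|\Delta|^2=2M(2\xi^2)-M(0)\le J_*:=2M(2)-M(0).$$

The curve $\xi\mapsto\sqrt{p_\xi}$ lies on the unit sphere of $L^2$ and has speed $\sqrt{J(\xi)}/2$. Hence $\arccos\int\sqrt{p_1p_{-1}}\le\sqrt{J_*}$. Also
$$\int\sqrt{p_1p_{-1}}=\mathbb E\sqrt{1-\hat\sigma^2}\le\sqrt{1-m}.$$
Thus $\arcsin\sqrt m\le\sqrt{J_*}$. Now use $\arcsin x\ge x+x^3/6$. ∎

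### 3.2 The posterior overlap through the critical point

Let $v\in\{\pm1\}^d$ and $w\in\{\pm1\}^N$ be uniform, and let $Y=\beta wv^\top+Z_Y$ with $\beta^2=b^2/d=\rho/\sqrt{Nd}$. Add the side observations $\sqrt x\,v+W$ and $\sqrt y\,w+W'$. Let $f(x,y)$ and $g(x,y)$ be the second moments of the posterior means of $v_1$ and $w_1$. Both are nondecreasing in $x$ and $y$. For $j\ge0$ put
$$x_j=\frac{2j}{\sqrt{pd}},\quad y_j=\frac{2j}{\sqrt{pN}},\quad f_j=\sqrt{\frac dp}\,f(x_j,y_j),\quad g_j=\sqrt{\frac Np}\,g(x_j,y_j),\quad R_j=f_j+g_j .$$

**Proposition 6.** Suppose $\rho\le2$ and $j>0$.

1. $R_j\lesssim(\rho-1)_++1/j+\sqrt{j/p}+j/p$.
2. If $(1-\rho)j\ge160$, then $R_j\lesssim j/(p(1-\rho))$.

Cavity arguments with side information are standard [9]. Here Lemma 5 replaces the usual overlap concentration step, which lets the argument reach the critical scale $p^{-1/3}$. Du and Huang [10] obtained that scale for the Sherrington–Kirkpatrick model by a different method.

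*Proof.* Apply Lemma 5 with $\sigma=w_1$ and $\vartheta=(\beta v,\sqrt y)$. Let $\mathcal D$ consist of all observations not involving $w_1$. Then
$$M(T)=y+d\beta^2f^-(x+T\beta^2,y),$$
where $f^-$ refers to the model with the first row deleted. Revealing $w_1$ turns that row into side information of strength $\beta^2$. So for $x\ge\beta^2$ we have $f(x-\beta^2,y)\le f^-(x,y)\le f(x,y)$, and
$$g(x,y)+\tfrac13g(x,y)^2\le y+d\beta^2\big[2f(x+2\beta^2,y)-f(x-\beta^2,y)\big].$$
The same holds with rows and columns exchanged. By this symmetry assume $p=N$. Since $\beta^2\le x_1\wedge y_1$, for integers $i\ge1$ we get
$$g_i+\tfrac13g_i^2\le\frac{2i}p+\rho(2f_{i+2}-f_{i-1}),\qquad f_i\le\frac{2i}p+\rho(2g_{i+2}-g_{i-1}).\tag{1}$$

By monotonicity it suffices to treat integers $j\ge160$. Let $L$ maximize $R_L/L$ over integers $L\ge j$. It exists because $R$ is bounded. Use bars for averages over $i=L+1,\dots,2L$. Then $R_{2L+2}\le4R_L\le4\bar R$. By telescoping,
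$$\sum_{i=L+1}^{2L}(2f_{i+2}-f_{i-1}-f_i)\le5R_{2L+2}\le20\bar R,$$
and likewise for $g$. Put $E=4L/p+40\bar R/L$. Averaging (1) gives
$$\bar g+\bar g^2/3\le\rho\bar f+E,\qquad\bar f\le\rho\bar g+E .$$
Adding these,
$$(1-\rho)\bar R+\bar g^2/3\le8L/p+80\bar R/L.\tag{2}$$

Under the hypothesis of part 2, this yields $\bar R\le16L/(p(1-\rho))$.

In general, $\bar R\le3\bar g+E\le3\bar g+4L/p+\bar R/4$. So either $\bar R\le16L/p$ or $\bar g\ge\bar R/6$. In the latter case (2) is a quadratic inequality for $\bar R$. In both cases
$$\bar R\lesssim(\rho-1)_++1/L+\sqrt{L/p}+L/p .$$

Each of the two bounds on $\bar R$, divided by $L$, is nonincreasing in $L$. Since $R_j/j\le R_L/L\le\bar R/L$, both claims follow. ∎

### 3.3 Proof of the lower bound in Theorem 1

Take any prior on the parameter class under which $z$ is uniform and independent of the rest. As in [1, Lemma 1],
$$n\mathcal L\ge\#\{i\le n/2:\hat z_{2i-1}\hat z_{2i}\ne z_{2i-1}z_{2i}\}.$$
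Hence $\mathfrak R$ is at least one third of the Bayes error for one label when the other $n-1$ labels are revealed. The labeled rows are equivalent to observing $\sqrt{n-1}\,\theta+W$. Lemma 4 gives
$$\mathfrak R\ge\tfrac13\Phi\Big(-\sqrt{\tfrac{T}{T-1}M_{\theta|Y}(n-1+T)}\Big)\qquad(T>1).\tag{3}$$
Taking $T=2$, it suffices to find a prior with $M_{\theta|Y}(2n)\lesssim\Gamma+1$.

Take $v,w$ as in §3.2 and $\eta=bv/\sqrt d$. Let $\theta=\theta_1+\theta_2$, where $\theta_1=\mu av/\sqrt d$ and $\theta_2$ is uniform on the sphere of radius $a\sqrt{1-\mu^2}$ in $v^\perp$. This prior is supported on the parameter class. If $t\ge1$, then $M_{\theta|Y}\le a^2\le\Gamma$. So assume $t<1$.

Let $U_i=\sqrt{4T}\theta_i+W_i$ with independent standard Gaussians $W_i$. Then $(U_1+U_2)/\sqrt2=\sqrt{2T}\theta+W$. By (F1), data processing, the chain rule and convexity,
$$\tfrac T2M_{\theta|Y}(T)\le\mathrm K(\sqrt{2T}\theta+W|Y)\le\mathrm K(U_1|Y)+\mathrm K(U_2|v).$$
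By (F1), the first term is at most $2T\mu^2a^2f(4T\mu^2a^2/d,0)$. Let $\theta_2'$ be an independent copy of $\theta_2$ given $v$. By $\mathrm{KL}\le\log(1+\chi^2)$, the second term is at most
$$\log\mathbb E\,e^{4T\theta_2\cdot\theta_2'}\le 8T^2a^4/(d-1).$$
Taking $T=2n$,
$$M_{\theta|Y}(2n)\le4Q+64\Gamma_1,\qquad Q:=\mu^2a^2f(8\mu^2t,0).$$
It remains to show $Q\lesssim\Gamma+1$ when $\mu>0$.

Suppose $\rho\ge2$. Revealing $w$ leaves a scalar Gaussian channel of strength $x+s$ for $v_1$. Lemma 5 with constant $\vartheta$ gives $f(x,0)\le(x+s)\wedge1$. Hence $Q\le8\Gamma_1+2\Gamma_2$.

Suppose $\rho<2$. Then $Q\le\alpha R_j$ with $j=4n\alpha=4ph$. Part 1 of Proposition 6 gives
$$Q\lesssim\alpha(\rho-1)_++1/n+\alpha\sqrt h+\alpha h\lesssim\Gamma+1+\alpha\sqrt h .$$
There are four cases.

* If $|\rho-1|\le\sqrt h$, then $\alpha\sqrt h\le2\Gamma_3$.
* If $\rho-1>\sqrt h$, then $\alpha\sqrt h\lesssim\Gamma_2$.
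* If $1-\rho>\sqrt h$ and $(1-\rho)j<160$, then $\alpha\sqrt h\le\alpha(1-\rho)\le40/n$.
* If $1-\rho>\sqrt h$ and $(1-\rho)j\ge160$, part 2 gives $Q\lesssim\alpha h/(1-\rho)\le2\Gamma_3$. ∎

## 4. The estimator

Let $\mathcal P$ be a family of at most $e^n$ nonzero orthogonal projectors on $\mathbb R^d$, depending only on $Y$. Write $k_P$ for the rank of $P$.

**Subroutine.** Given a matrix $X'$ formed by $m$ target rows, compute
$$\hat S_P=\big(\lambda_{\max}(X'PX'^\top)-k_P\big)_+/m .$$
Choose $\hat P$ to maximize $\hat G_P=\hat S_P^2/(\hat S_P+k_P/n)$. Return $\hat P$ and the signs of the top eigenvector of $X'\hat PX'^\top$.

**Estimator.** Run the subroutine on $X$ to get labels $\tilde z$. For each $i$, run it without row $i$ to get $(\hat P^{(i)},\tilde z^{(i)})$. Choose the global sign of $\tilde z^{(i)}$ to agree with $\tilde z$ on a majority of entries. Output
$$\hat z_i=\operatorname{sgn}(X_i\cdot\hat\theta^{(i)}),\qquad\hat\theta^{(i)}=\hat P^{(i)}\bar X^{(i)},\qquad\bar X^{(i)}=\frac1{n-1}\sum_{j\ne i}\tilde z^{(i)}_jX_j .$$
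Leave-one-out refinement with sign alignment is a device of Gao, Ma, Zhang and Zhou [11].

Put $S_P=|P\theta|^2$, $G_P=S_P^2/(S_P+k_P/n)$ and $G=\max_{\mathcal P}G_P$.

**Lemma 7.** Conditionally on $Y$, the following hold.

(a) If $1\le\gamma\le cG$, then with probability at least $1-Ce^{-n\gamma}$ every run mislabels, up to sign, at most a fraction $C\gamma/G\le1/10$ of its rows.

(b) $\mathbb E\mathcal L\le Ce^{-cG}$.

*Proof.* (a) Apply (F3) with $u=3n\gamma$ on the range of each $P$, in each of the $n+1$ runs. The total failure probability is at most $Ce^{-n\gamma}$. Otherwise, writing $z$ for the labels of the rows used,
$$m^{-1}\|X'PX'^\top-k_PI-S_Pzz^\top\|\le\delta_P:=C\big(\sqrt{\gamma(S_P+k_P/n)}+\gamma\big).$$
So $|\hat S_P-S_P|\le\delta_P$. The derivative of $S/\sqrt{S+k/n}$ in $S$ lies in $[0,(S+k/n)^{-1/2}]$. Therefore
$$\big|\sqrt{\hat G_P}-\sqrt{G_P}\big|\le2\min\Big\{\frac{\delta_P}{\sqrt{S_P+k_P/n}},\sqrt{\delta_P}\Big\}\le C\sqrt\gamma .$$
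The selected $P$ thus has $S_P\ge G_P\ge G/2$ and $\delta_P/S_P\le C\sqrt{\gamma/G}$. The top eigenvector is within $C\sqrt{\gamma/G}$ of $\pm z/\sqrt m$, which proves (a).

(b) We may assume that $G$ is large. Take $\gamma=cG$. Let $\mathcal G_i$ be the event above for the run without row $i$. Let $\hat\theta_+^{(i)}$ be the version of $\hat\theta^{(i)}$ in which $\tilde z^{(i)}$ is aligned with $z$. Both are independent of $X_i$.

When all runs succeed, $\hat\theta^{(i)}=\pm\hat\theta^{(i)}_+$ with one common sign, because $(2n-1)/10<(n-1)/2$. Hence
$$\mathbb E\mathcal L\le Ce^{-n\gamma}+\max_i\mathbb E\Big[1_{\mathcal G_i}\Phi\big(-\theta\cdot\hat\theta_+^{(i)}/|\hat\theta_+^{(i)}|\big)\Big].\tag{4}$$
On $\mathcal G_i$, with $P$ the selected projector, the two bounds in (F3) give
$$\theta\cdot\hat\theta^{(i)}_+\ge0.8S_P-C\sqrt{\gamma S_P}\ge S_P/2,$$
$$|\hat\theta_+^{(i)}|^2\le\lambda_{\max}(X'PX'^\top)/m\le2(S_P+k_P/n).$$
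So the last term of (4) is at most $e^{-G/32}$. ∎

## 5. The principal components of the source

For $k\le p$, let $P_k$ project onto the top $k$ right singular vectors of $Y$. We need lower bounds on $|P_k\theta|$ that hold at every aspect ratio and arbitrarily close to $\rho=1$.

Let $D=N\vee d$. If $N\ge d$, put $B=Y^\top$ and $e=\eta/b$. Otherwise put $B=Y$ and $e=w/\sqrt N$. In both cases $B=\lambda ee'^\top+Z$ is $p\times D$, with $\lambda^2=ds=\rho\sqrt{pD}$. Let $\Pi_k$ project onto the top $k$ eigenvectors of $BB^\top$.

**Lemma 8.** For fixed $k$, with probability at least $1-Ce^{-u}$,
$$|P_k\theta|\ge\mu a\sqrt{s/(1+s)}\;|\Pi_ke|-Ca\sqrt{u/d}.$$

*Proof.* If $N\ge d$, let $x=e$. Then $|P_kx|=|\Pi_ke|$ and $|\theta\cdot x|\ge\mu a$.

If $N<d$, let $y=Y^\top e=\sqrt N\eta+W$ and $x=y/|y|$. Let $\sigma_i$ be the decreasing singular values of $Y$, and $u_i$ its left singular vectors. Then
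$$|P_kx|^2=\frac{\sum_{i\le k}\sigma_i^2(u_i\cdot e)^2}{\sum_i\sigma_i^2(u_i\cdot e)^2}\ge|\Pi_ke|^2 .$$
By (F4), $|\theta\cdot x|\ge\mu a\sqrt{s/(1+s)}-Ca\sqrt{u/d}$.

In both cases, given $x$, the law of $Y$ is invariant under orthogonal maps of $\mathbb R^d$ that fix $x$. So the component of $\hat v=P_kx/|P_kx|$ in $x^\perp$ has a uniform direction. By (F4) with zero mean,
$$|P_k\theta|\ge|\theta\cdot\hat v|\ge|\theta\cdot x|\,|P_kx|-Ca\sqrt{u/d}.\qquad∎$$

For large $\rho$, (F3) suffices. Let $u_*=\min(\lambda^2,\lambda^4/D)$. For $u\ge p$, with probability at least $1-Ce^{-u}$,
$$1-|\Pi_1e|^2\le C_1u/u_*.\tag{5}$$
If $\rho\ge1$, direct substitution gives
$$u_*\ge\rho p,\qquad u_*\ge d(s\wedge1)^2.\tag{6}$$
Fix $\rho_0=2C_1\vee2$. For $\rho\le\rho_0$ we need a finer estimate.

**Proposition 9.** There is a universal $\varepsilon_0>0$ such that each statement below holds with probability at least $1-Ce^{-cp\varepsilon^3}$.

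(a) If $\rho=1+\varepsilon\in(1,\rho_0]$, then $|\Pi_1e|^2\ge c\varepsilon$.

(b) If $|\rho-1|\le\varepsilon\le\varepsilon_0$, then $|\Pi_ke|^2\ge c\varepsilon$ for all $k\ge C_2p\varepsilon^3$.

The proof uses the bidiagonal quadratic-form method of Ledoux and Rider [12]. The spike enters as a boundary term, as in Bloemendal and Virág [13].

*Proof.* We may assume that $p\varepsilon^3$ exceeds a large constant.

**Step 1: an exact identity.** Apply Householder bidiagonalization starting from $e$. In the resulting basis, whose first vector is $e$,
$$|B^\top\psi|^2=\sum_{j=1}^p(\chi_j\phi_j+\tilde\chi_j\phi_{j+1})^2 .$$
Here $\nu=\sqrt{p/D}$, $\phi_1=\sqrt{1+\rho\nu}\,\psi_1$, $\phi_j=\psi_j$ for $2\le j\le p$, and $\phi_j=0$ for $j>p$. Note that $|\psi|\le|\phi|\le C|\psi|$.

The coefficients are independent. The variable $\chi_1$ is distributed as $|\lambda e'+W|/\sqrt{1+\rho\nu}$. For $j\ge2$, $\chi_j$ is a chi variable with $D-j+1$ degrees of freedom. Each $\tilde\chi_j$ is a chi variable with $p-j$ degrees of freedom. All are 1-Lipschitz functions of standard Gaussians, and $\mathbb E\chi_1^2=D$.

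Set $c_j=\chi_j\tilde\chi_j/\sqrt{pD}$, $c_0=1$, $\tilde\chi_0^2=p$, and
$$H=\frac{(\sqrt D+\sqrt p)^2I-BB^\top}{\sqrt{pD}},\qquad U_j=\frac{D-\chi_j^2+p-\tilde\chi_{j-1}^2}{\sqrt{pD}}+2-c_j-c_{j-1}.$$
Write $\nabla\phi_j=\phi_{j+1}-\phi_j$. Substituting $2\phi_j\phi_{j+1}=\phi_j^2+\phi_{j+1}^2-(\nabla\phi_j)^2$ gives
$$\psi^\top H\psi=\sum_jc_j(\nabla\phi_j)^2+\sum_jU_j\phi_j^2+\zeta\phi_1^2,\qquad\zeta=\frac{(1+\nu)(1-\rho)}{1+\rho\nu}.$$

**Step 2: comparison with a deterministic form.** Let $\mathcal E(\phi)=|\nabla\phi|^2+\sum_j(j/p)\phi_j^2$. We claim that for $0<\kappa\le1$, with probability at least $1-Ce^{-cp\kappa^3}$, all $\psi$ satisfy
$$c\,\mathcal E(\phi)-\kappa^2|\phi|^2\le\psi^\top H\psi-\zeta\phi_1^2\le C\,\mathcal E(\phi)+\kappa^2|\phi|^2.\tag{7}$$

Each $\chi_j$ and $\tilde\chi_j$ has variance at most 1. Hence
$$\frac j{2p}\le1-\mathbb Ec_j\le\frac{2j}p,\qquad\frac j{2p}\le\mathbb EU_j\le\frac{6j}p .$$
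Put $\xi_j=U_j-\mathbb EU_j$. Expand each $\chi_j,\tilde\chi_j$ about its mean. This writes $\xi_j$ as a sub-Gaussian term of norm $O(p^{-1/2})$ plus a subexponential term of norm $O(1/p)$, both centered. Thus
$$\mathbb Ee^{\tau\xi_j}\le e^{C\tau^2/p}\qquad(|\tau|\le cp).\tag{8}$$
The same holds for $c_j-\mathbb Ec_j$. So with probability at least $1-Ce^{-cp}$, all $c_j$ lie in $[0,2]$ and $c_j\ge1/4$ for $j\le p/4$. The gradient terms with $j>p/4$ sum to at most $C\sum(j/p)\phi_j^2$. Therefore
$$\sum c_j(\nabla\phi_j)^2+\sum(\mathbb EU_j)\phi_j^2\asymp\mathcal E(\phi).$$

It remains to bound $\sum\xi_j\phi_j^2$. Set $\xi_j=0$ for $j>p$. Use blocks $I_i=(i\ell,(i+1)\ell]$, with $\ell=\lceil2/\kappa\rceil$ and $0\le i<p/\ell$. Let $\Omega_i$ be the largest absolute sum of $\xi_j$ over a subinterval of $I_i$. Sum by parts, starting from the index that minimizes $\phi_j^2$ in the block. For $0<\delta\le1/2$ this gives
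$$\Big|\sum_{I_i}\xi_j\phi_j^2\Big|\le\Omega_i\Big(\frac{|\phi|_{I_i}^2}\ell+2|\phi|_{I_i}|\nabla\phi|_{I_i}\Big)\le\delta|\nabla\phi|_{I_i}^2+\Big(\frac1{\ell^2}+\frac{2\Omega_i^2}\delta\Big)|\phi|_{I_i}^2 .$$
The even-indexed $\xi_j$ are independent, and so are the odd-indexed ones. By (8) and Doob's inequality, $\mathbb P(\Omega_i>x)\le Ce^{-cpx^2/\ell}$ for $x\le1$. Hence
$$2\Omega_i^2\le\delta^2(\kappa^2+i\ell/p)\quad\text{for all }i,$$
except with probability at most $\sum_iCe^{-c\delta^2(p\kappa^3+i)}$. On this event, $|\sum\xi_j\phi_j^2|\le\delta\mathcal E(\phi)+\kappa^2|\phi|^2$. A small constant $\delta$ proves (7).

We will test (7) on $\phi_j=(1-(j-1)/\ell)_+$, for various integers $\ell$ with $\ell^3\le p$. This vector has
$$\phi_1=1,\qquad|\phi|^2\le\ell,\qquad\mathcal E(\phi)\le2/\ell.\tag{9}$$

**Step 3: part (a).** Here $-\zeta\asymp\varepsilon$. Take $\ell=\lceil C'/\varepsilon\rceil$ with $C'$ large, and then $\kappa=c'\varepsilon$ with $c'$ small. By (7) and (9), the test vector has $\psi^\top H\psi\le\zeta/2$. Hence $\lambda_{\min}(H)\le-c''\varepsilon^2$, where $c''$ does not depend on $c'$.

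For the corresponding unit eigenvector, (7) gives $-c''\varepsilon^2\ge\zeta\phi_1^2-C\kappa^2$. For small $c'$ this forces $|\Pi_1e|^2=\psi_1^2\asymp\phi_1^2\gtrsim\varepsilon$.

**Step 4: part (b).** Take $\kappa=\varepsilon$. Telescoping gives $\phi_1^2\le2|\phi||\nabla\phi|$, and $|\zeta|\le2\varepsilon$. So for a large constant $C'$, the matrix $H'=H+C'\varepsilon^2I$ satisfies
$$\psi^\top H'\psi\asymp\mathcal E(\phi)+\varepsilon^2|\phi|^2.\tag{10}$$
Let $\Pi$ be the spectral projector of $H'$ onto $[0,L^2\varepsilon^2]$, where $L$ is a large constant. Its range is a leading eigenspace of $BB^\top$. We bound its mass at $e$ and its rank.

Let $\psi$ correspond to the test vector with $\ell=\lceil1/\varepsilon\rceil$. Then $\psi_1\ge1/2$, $|\psi|^2\le2/\varepsilon$ and $\psi^\top H'\psi\le C\varepsilon$. The vector $\psi'=(I-\Pi)\psi$ also has $\psi'^\top H'\psi'\le C\varepsilon$. Therefore
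$$|\phi'|^2\le\frac C{L^2\varepsilon},\qquad|\nabla\phi'|^2\le C\varepsilon,\qquad\psi_1'^2\le2|\phi'||\nabla\phi'|\le\frac CL\le\frac1{16}.$$
So $\Pi e\cdot\psi=\psi_1-\psi_1'\ge1/4$, and $|\Pi e|^2\ge\varepsilon/32$.

By (10), every $\psi$ in the range of $\Pi$ has $\mathcal E(\phi)\le\Lambda^2|\phi|^2$, where $\Lambda=CL\varepsilon$. Choose $\varepsilon_0$ so that $\Lambda\le1/4$. Cover $[1,4\Lambda^2p]$ by at most $16\Lambda^3p+1$ consecutive blocks of length $\ell'=\lfloor1/(2\Lambda)\rfloor$.

Suppose $\phi$ sums to zero on each block $I$. Then $|\phi|_I\le\ell'|\nabla\phi|_I$. Beyond the blocks, $j/p\ge4\Lambda^2$. Thus $\mathcal E(\phi)\ge4\Lambda^2|\phi|^2$, which forces $\phi=0$. The block sums are therefore injective on the range of $\Pi$, and $\operatorname{rank}\Pi\le C_2p\varepsilon^3$. ∎

## 6. The upper bound and its consequences

**Proof of the upper bound in Theorem 1.** Take $\mathcal P=\{I\}\cup\{P_k:k\le p,\ k=1,2,4,\dots\}$. If this family has more than $e^n$ members, keep only $I$ and the one $P_k$ specified below. By Lemma 7(b), it suffices to show that $G\gtrsim\Gamma$ with probability at least $1-Ce^{-c\Gamma}$.

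Always $G_I=a^2t/(1+t)\ge\Gamma_1/2$. So we may assume $\Gamma\ge C_0(1+\Gamma_1)$ with $C_0$ large. Then $t<1$ and $\max(\Gamma_2,\Gamma_3)\ge\Gamma/3$. We apply Lemma 8 with $u=c'\Gamma$ and $c'$ small. Since $a^2\le d$, its error term is at most $C\sqrt{c'\Gamma}$.

*Case 1: $\Gamma_3\ge\Gamma_2$.* Put $\varepsilon=|\rho-1|+\sqrt h$. Then $\varepsilon\le\Gamma_1/\Gamma_3\le3/C_0$. Since $\varepsilon^2\ge h$,
$$p\varepsilon^3\ge n\alpha\varepsilon,\qquad\alpha\varepsilon\ge\alpha h/\varepsilon=\Gamma_3 .$$
Take a power of two $k\in[C_2p\varepsilon^3,2C_2p\varepsilon^3]$. For large $C_0$ we have $k\le p$. Proposition 9(b) and Lemma 8 give $S_{P_k}\gtrsim\alpha\varepsilon$ with the required probability. Also $k/n\lesssim\alpha\varepsilon^3/h$. Therefore
$$G_{P_k}\ge\tfrac12\min\{S_{P_k},\,nS_{P_k}^2/k\}\gtrsim\min\{\alpha\varepsilon,\alpha h/\varepsilon\}=\Gamma_3 .$$

*Case 2: $\Gamma_2>\Gamma_3$.* Then $\rho>1$, and we take $k=1$.

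If $\rho\le\rho_0$, then $\Gamma_2\asymp\alpha(\rho-1)$, so $\Gamma_2>\Gamma_3$ implies $(\rho-1)^2\gtrsim h$. Hence $p(\rho-1)^3\gtrsim n\alpha(\rho-1)\gtrsim\Gamma$, and we use Proposition 9(a).

If $\rho>\rho_0$, then $\Gamma_2\ge\Gamma_1$ implies $t\le s\wedge1$. By (6), $\Gamma_2\le dt(s\wedge1)/n\le u_*$. We use (5) with $u=u_*/(2C_1)\ge p$.

Either way, $|\Pi_1e|^2\gtrsim1-1/\rho$ with the required probability. Lemma 8 gives $S_{P_1}\gtrsim\Gamma_2$, and so $G_{P_1}\gtrsim\Gamma$. ∎

**Proof of Corollary 2.** By Theorem 1, we must show that $\Gamma$ and $K_A+K_B+K_C$ are bounded along the same subsequences. This holds for $\Gamma_1=\min(a^2,na^4/d)$ and $K_A=\min(a^2,a^2\sqrt{n/d})$. Also $\Gamma_2=K_B$. Suppose these four quantities are bounded.

* If $t\ge1$, both $\Gamma_3$ and $K_C$ are at most $a^2=\Gamma_1$.
* If $n\ge p$, then $K_C\le K_A$. Also $h\ge\mu^2\sqrt{\Gamma_1}$, so $\Gamma_3\le\Gamma_1^{3/4}$.
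* Otherwise put $J_1=\alpha h/|\rho-1|$ and $J_2=\alpha(n/p)^{1/3}$. Then $\Gamma_3\asymp\min(J_1,J_2^{3/2})$ and $K_C^2\asymp\min(J_1,J_2^2)$, and these are bounded together. ∎

**Many sources.** The analysis in [1] allows only a bounded number of sources. Suppose there are $J$ independent sources, with $1+J(1+\log_2d)\le e^n$. Put $I$ and the dyadic projectors of all sources into $\mathcal P$. The proof above gives
$$\mathbb E\mathcal L\le C\exp\big(-c\max_i\Gamma^{(i)}\big),$$
where $\Gamma^{(i)}$ is computed from source $i$ and its true alignment.

Conversely, suppose only source $i$ is required to be aligned. Fixing the parameters of the other sources makes them uninformative, so the lower bound $ce^{-C\Gamma^{(i)}}$ holds even if $i$ is known. Thus not knowing which source is useful costs only a constant factor in the exponent, even among exponentially many sources.

## 7. Proof of Theorem 3

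The function $q$ is increasing and 1-Lipschitz in $r$. It satisfies
$$\max\{r,\tfrac t{1+t}\}\le q(r,t)\le\min\{1,r+t\},\qquad q(r,t)\le(1+r/t)\,q(0,t).$$
Write $q=q(r,t)$. Since $a^2\ge\Gamma^*\to\infty$, we have $dq\to\infty$.

**Lower bound.** Let $(\theta,\eta)$ be a Haar-rotated pair with cosine exactly $\mu$. Reveal $w$, so that the source reduces to $y=\sqrt N\eta+W$. Use (3) with $T=\sqrt n$, and put $T'=n-1+\sqrt n$ and $U=\sqrt{T'}\theta+W'$.

Let $\Pi$ project onto $\operatorname{span}(y,U)$. By orthogonal invariance, $\mathbb E[\theta|y,U]$ lies in this span. Hence $M_{\theta|Y}(T')\le\mathbb E|\Pi\theta|^2$.

Let $r'$ be the squared cosine between $\theta$ and $y$. By (F4), $\sqrt{r'}=\sqrt r+O_{L^2}(d^{-1/2})$. So $\mathbb E|r'-r|\lesssim\sqrt{r/d}+1/d=o(q)$. Applying (F4) in $y^\perp$, conditionally on $(\theta,y)$, gives
$$|\Pi\theta|/a=\sqrt{q(r',t')}+O_{L^2}(d^{-1/2}),\qquad t'=\frac{T'a^2}{d-1}=(1+o(1))t .$$
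Therefore $\mathbb E|\Pi\theta|^2\le(1+o(1))\Gamma^*$, and (3) gives the lower bound.

**Upper bound.** Pass to a subsequence along which $r/t\to0$ or $t=O(r)$. In the first case replace $\mu$ by $0$. This enlarges the parameter class and changes $\Gamma^*$ by a factor $1+o(1)$. So assume $r=0$ or $t=O(r)$.

Now let $r'=|P_1\theta|^2/a^2$. We claim that
$$r'\ge(1-o(1))r\quad\text{with probability at least }1-Ce^{-\Gamma^*}.\tag{11}$$
This is trivial if $r=0$. Otherwise $\Gamma^*=O(a^2r)=O(dr^2/n)$, so $p+\Gamma^*=o(u_*)$ by (6). Apply (5) with $u=p+\Gamma^*$ and Lemma 8 with $u=\Gamma^*$. Since $\Gamma^*/d=o(r)$, (11) follows.

Condition on a source satisfying (11). Run the estimator of Section 4 with $\mathcal P=\{I,P_1\}$, but in the last step use
$$\hat\theta^{(i)}=A\bar X^{(i)},\qquad A=P_1+\tau(I-P_1),\qquad\tau=\frac{(1-r)t}{1+(1-r)t}.$$
Here $G\gtrsim\Gamma^*$. Take $\gamma=1+\Gamma^*/n=o(\Gamma^*)$ in Lemma 7(a). All runs then mislabel a fraction $o(1)$, except with probability $Ce^{-\Gamma^*}$.

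Direct calculation gives
$$E_1:=\theta^\top A\theta=a^2\big[q+(1-\tau)(r'-r)\big],$$
$$E_2:=|A\theta|^2+\frac{\tau^2d}n=a^2\big[q+(1-\tau^2)(r'-r)\big].$$
Each of $E_1$, $E_2$ and $E_1^2/E_2$ is at least $(1-o(1))\Gamma^*$. For $r'\le r$ this follows from (11). For $r'\ge r$, use $1-\tau^2\le2(1-\tau)$ and $(q+x)^2\ge q(q+2x)$.

For a fixed sign vector in place of $\tilde z^{(i)}$, we have $\bar X^{(i)}=\omega\theta+W/\sqrt{n-1}$, where $\omega\in[-1,1]$ is its correlation with the true labels. Note that $0\preceq A\preceq I$. Gaussian concentration and a union bound over all $i$ and all sign vectors give, except with probability $Ce^{-n\gamma}$,
$$\theta\cdot A\bar X^{(i)}\ge\omega E_1-C\sqrt{\gamma E_1},\qquad|A\bar X^{(i)}|\le(1+o(1))\sqrt{E_2}+C\sqrt\gamma .$$
For each $i$ this event does not involve $X_i$, so we may include it in $\mathcal G_i$. The aligned labels have $\omega=1-o(1)$. Thus on $\mathcal G_i$,
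$$\theta\cdot\hat\theta_+^{(i)}/|\hat\theta_+^{(i)}|\ge(1-o(1))\sqrt{\Gamma^*}.$$
By (4) and (11), $\mathbb E\mathcal L\le Ce^{-\Gamma^*}+e^{-(1-o(1))\Gamma^*/2}$, uniformly over the parameter class. ∎
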